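\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\oo}{\mathcal O}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Finite and infinite free homotopy classes after surgery on a geodesic flow: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract} $-$
Fenley showed that surgery on a geodesic flow can produce an Anosov flow in which
some free homotopy classes of closed orbits have two elements and all the others are infinite.
We give a short proof which uses no hyperbolic $3$-manifolds and no torus decomposition.
We count the lifts of the surgery orbit in each lozenge of a string. Stokes' theorem on the surface
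shows that this count cannot have a positive maximum.}

\section{Introduction}

The {\em free homotopy class} of a closed orbit of an Anosov flow is the set of closed orbits
freely homotopic to it, orientations being ignored. It has one element for a suspension, and two for
the geodesic flow of an orientable hyperbolic surface. For the $\R$-covered flows in hyperbolic
$3$-manifolds constructed in \cite{Fe1} it is always infinite. Fenley later found that finite and
infinite classes can coexist, and the purpose of this article is to prove his result more simply.

\medskip\noindent
{\bf Main theorem} (Fenley \cite{Fe2}) $-$
{\em Infinitely many closed $3$-manifolds carry an Anosov flow, obtained from a geodesic flow by Dehn
surgery on one closed orbit, with the following property. The free homotopy class of each closed orbit
either is infinite or has exactly two elements, and each alternative holds for infinitely many closed orbits.}
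\medskip

Theorem \ref{main} says which alternative holds for which orbit, as in \cite{Fe2}.

The original proof first shows that the complement of the surgery orbit in a certain submanifold is
atoroidal. This uses theorems of Brittenham and Gabai and the unknottedness of lifted orbits.
Thurston's hyperbolization and hyperbolic Dehn surgery theorems then produce a hyperbolic piece.
The infinite classes come from the torus theorem, and the count of two from acylindricity of that piece.
The later work known to us stays in this framework. Barthelm\'e and Fenley \cite{Ba-Fe} study free homotopy
classes through the torus decomposition and the geometry of its pieces. Fenley, Pinsky and Shannon \cite{FPS}
prove that complements of filling orbits are hyperbolic for Anosov flows with orientable foliations,
again by way of Thurston's theorem.

Our proof of the Main theorem needs none of these tools. It shares with \cite{Fe2} only the background recalled in
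section \ref{previous}: Fried's surgery, the fact that positive surgery gives an $\R$-covered flow, and the strip
model for such a flow. In that model a free homotopy class is the set of corners of a string of lozenges.
Let $m_i$ be the number of lifts of the surgery orbit in the $i$-th lozenge, modulo the stabilizer of the corners.
For surgery with coefficient $n$, the argument amounts to the inequality
\[
(|n|-E)\,m_i\ \le\ K\,(m_{i-1}+2m_i+m_{i+1}),
\]
where $E$ and $K$ do not depend on $n$. If $n$ is large, it forces the sequence $m_i$ to be zero or unbounded.
In the first case the class has two elements, and in the second it is infinite.

Several ideas are borrowed. The function $\varphi$ of section \ref{geodesics} is a quasimorphism of Barge and
Ghys \cite{Ba-Gh}; see Calegari \cite{Ca} for the use of such functions to bound the complexity of surfaces.
The annulus in Lemma \ref{relation} is a variant of Barbot's Birkhoff annulus \cite{Ba2}.
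Rectangles which miss the lifts of the surgery orbit are a main tool of Bonatti and Iakovoglou \cite{Bo-Ia}, and
our visible points resemble the staircases in the construction of veering triangulations \cite{Gu}.
We have not found the resulting inequality in the literature.

\section{Background and definitions}\label{previous}

\subsection{$\R$-covered Anosov flows}

Consider an Anosov flow in a closed $3$-manifold $N$ whose (weak) stable and unstable foliations are
transversely orientable. We use the following standard facts \cite{Ba1,Fe1}.
The orbit space $\oo$ of the lifted flow is a plane with two transverse foliations, and
$\widetilde N\to\oo$ is an $\R$-bundle. The lifts of a closed orbit $\beta$ form a closed discrete subset of $\oo$.
The stabilizer of such a lift is infinite cyclic, with generators representing $\beta$ and $\beta^{-1}$.
One generator contracts the stable leaf of the lift and the other expands it, by a rule which is the same for all $\beta$.
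All other points have trivial stabilizer, and no leaf contains two points with nontrivial stabilizer.

The flow is {\em $\R$-covered} if the leaf spaces of the two foliations of $\oo$ are lines.

\begin{theorem}[Barbot \cite{Ba1}, Fenley \cite{Fe1}; see also {\cite[section 2.1]{Ba-Fe}}]\label{strip}
Suppose that the flow is $\R$-covered and is not orbit equivalent to a suspension. Then there is an identification
\[
\oo=\{(x,y)\in\R^2 : x<y<x+1\}
\]
in which unstable leaves are vertical and stable leaves are horizontal. The group $\pi_1(N)$ acts by
$g(x,y)=(gx,gy)$, through increasing homeomorphisms of $\R$ which commute with $x\mapsto x+1$.
\end{theorem}

The map $\eta(x,y)=(y,x+1)$ commutes with this action, so it induces a permutation of the closed orbits.
Given a closed orbit $\beta$ with lift $z=(x,y)$, let $\beta_i$ be the closed orbit with lift $\eta^iz$.
The open rectangle
\[
L(z)=(x,y)\times(y,x+1)
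\]
is the {\em lozenge} with corners $z$ and $\eta z$. The other lozenge with corner $z$ is
$L(\eta^{-1}z)=(y-1,x)\times(x,y)$. The next lemma goes back to \cite{Fe1}.

\begin{lemma}\label{string}
The free homotopy class of $\beta$ is $\{\beta_i : i\in\Z\}$. The generator $g$ of the stabilizer of $z$ which
represents $\beta$ also represents $\beta_1^{-1}$, and its fixed set in $\R$ is $\{x,y\}+\Z$.
\end{lemma}

\begin{proof}
The only point of the leaf $\{x\}\times(x,x+1)$ fixed by $g$ is $z$, which gives the fixed set in $\R$.
Hence the points of $\oo$ fixed by $g$ are the $\eta^iz$, and they all have the same stabilizer as $z$.
A closed orbit freely homotopic to $\beta$ has a lift fixed by $g$, so the first assertion follows.
Finally $g$ moves $(x,y)$ towards one endpoint and away from the other. It therefore contracts one of the
stable leaves of $z$ and $\eta z$ and expands the other.
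\end{proof}

\subsection{Fried's surgery on a geodesic flow}\label{fried}

Let $S$ be a closed oriented hyperbolic surface and let $\Phi$ be the geodesic flow in $M=T_1S$.
We use one letter for a closed orbit, for the corresponding oriented primitive closed geodesic, and for its conjugacy
class in $\pi_1(S)$. The reverse of $\beta$ is denoted by $\bar\beta$; it is a different orbit.
We say that $\beta$ {\em crosses} $\alpha$ if the two geodesics have a transverse intersection.

Fix a closed orbit $\alpha$ and let $X$ be its complement in $M$. Blow up this orbit to the torus of its normal
directions. Let $\mu$ be the meridian of this torus, and let $\lambda$ be the longitude determined by the stable leaf,
oriented like $\alpha$. Fried's {\em $(1,n)$ surgery} \cite{Fr} collapses the torus along circles transverse to the flow
in the class $\mu+n\lambda$. The result is a flow $\Phi_n$ in a closed manifold $M_n$, and it is orbit equivalent
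to a smooth Anosov flow \cite{Sh}. The torus becomes a closed orbit, which we still call $\alpha$.
Its complement is $X$, where $\Phi$ and $\Phi_n$ have the same orbits and the same stable and unstable foliations.
This identifies the closed orbits of the two flows. For every closed orbit $\beta$, including $\alpha$, each half of
its stable leaf is an open annulus in $X$, and the same generator of this annulus is homotopic to $\beta$ in $M$ and in $M_n$.

\begin{theorem}[Fenley \cite{Fe1}]\label{positive}
For one of the two orientations of $\mu$, the flow $\Phi_n$ is $\R$-covered for every $n>0$.
\end{theorem}

We use that orientation. The foliations of $\Phi$ are transversely orientable, and so are those of $\Phi_n$,
because $\pi_1(X)$ surjects onto $\pi_1(M_n)$. Also $H_1(M_n)$ surjects onto $H_1(S)/\langle n\alpha\rangle$, so
\begin{equation}\label{betti}
\operatorname{rank} H_1(M_n)\ \ge\ 2\,{\rm genus}(S)-1\ \ge\ 3 .
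\end{equation}
For a suspension this rank is one. Thus Theorem \ref{strip} applies whenever $\Phi_n$ is $\R$-covered.

\section{Visible crossings of closed geodesics}\label{geodesics}

This section concerns only the geodesic flow, so nothing in it depends on $n$.

Given $\xi\in M$, identify the universal cover of $S$ with the upper half plane $\HH$, preserving orientation,
so that the upward unit vector at $i$ is a lift of $\xi$. Give the geodesic from $u$ to $-1/w$ the coordinates $(u,w)$.
The geodesic of $\xi$ is the origin, and the geodesics which cross it form the two open quadrants
\[
Q_+=\{u,w>0\},\qquad Q_-=\{u,w<0\}.
\]
Let $Q=\{uw\ge0\}$, and let $\Lambda(\xi)\subset Q$ be the set of points which are lifts of the oriented geodesic $\alpha$.
It is closed and discrete, and
\[
\Lambda(\Phi^t\xi)=a_t\Lambda(\xi),\qquad\text{where } a_t(u,w)=(e^{-t}u,e^tw).
\]
The isometry $\zeta\mapsto(\zeta+u)/(1-w\zeta)$ takes the upward vector at $i$ to a vector tangent to the
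geodesic $(u,w)$. Let $s_\xi(u,w)$ be the projection of that vector to $M$. The map $s_\xi:Q\to M$ is smooth and
transverse to the flow. It sends horizontal segments into stable leaves and vertical segments into unstable leaves,
and the preimage of the orbit $\alpha$ is $\Lambda(\xi)$.

For $p\in Q$ let $R_p$ be the closed rectangle with sides parallel to the axes and opposite corners $0$ and $p$.
Call $p\in\Lambda(\xi)$ {\em visible} if $R_p\cap\Lambda(\xi)=\{p\}$. The maps $a_t$ respect visibility.

Suppose that $\xi$ lies on a closed orbit $\beta\ne\alpha$ of length $\ell$. We define
\[
v(\beta)=\text{the number of visible points of $\Lambda(\xi)$ modulo $a_\ell$}.
\]
In this case $\Lambda(\xi)$ misses the axes, since lifts of closed geodesics with the same initial point, or the same
terminal point, coincide. So in each quadrant a point of $\Lambda(\xi)$ which minimizes the norm $\|(u,w)\|=|u|+|w|$
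is visible. In particular $v(\beta)\ge1$ if $\beta$ crosses $\alpha$.

\begin{proposition}\label{quasi}
Suppose that the geodesic $\alpha$ is not simple. There are a conjugation invariant function
$\varphi:\pi_1(S)\to\R$ and constants $E\ge0$, $K\ge1$ such that
\begin{itemize}
\item[a)] $\varphi(\alpha)=1$, and $\varphi(b^k)=k\varphi(b)$ for all $b\in\pi_1(S)$ and $k\in\Z$;
\item[b)] $|\varphi(bc)-\varphi(b)-\varphi(c)|\le E$ for all $b,c\in\pi_1(S)$;
\item[c)] $|\varphi(\beta)|\le K\,v(\beta)$ for every closed orbit $\beta\ne\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
We find a disk in which every $\beta\neq\alpha$ spends a time bounded by a multiple of $v(\beta)$, and then integrate a
$1$-form supported in that disk.

\step{The disk.}
Let $r_\pm(\xi)$ be the least norm of a point of $\Lambda(\xi)\cap Q_\pm$, or $\infty$ if there is none.
Transverse crossings persist when $\xi$ is moved slightly, so $r_+$ and $r_-$ are upper semicontinuous on $M$.
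At a double point, $\alpha$ crosses itself once from left to right and once from right to left.
Hence both functions are finite on the orbit $\alpha$. At least one of them is finite at each vector based at the
double point, because such a vector is transverse to one of the two branches.
By compactness there are a constant $C$, a neighborhood $U$ of the orbit $\alpha$ in $M$, and a disk $D\subset S$
about the double point, such that
\[
\max(r_+,r_-)\le C\ \text{ on } U,\qquad \min(r_+,r_-)\le C\ \text{ on } T_1D .
\]
If $p\in\Lambda(\xi)$ has small norm, the corresponding lift of the orbit $\alpha$ to $T_1\HH$ passes close to the lift of $\xi$.
Distinct lifts of this orbit are a definite distance apart. So there is $\delta\in(0,C)$, independent of $\xi$, such that
$\Lambda(\xi)$ has at most one point of norm less than $\delta$, and has none unless $\xi\in U$. It follows that
\begin{equation}\label{middle}
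\text{for every $\xi\in T_1D$, one of $r_+(\xi)$, $r_-(\xi)$ lies in $[\delta,C]$.}
\end{equation}
Indeed the smaller of the two is at most $C$. If it is less than $\delta$, then the other is at least $\delta$,
and is at most $C$ because $\xi\in U$.

\step{The time spent in the disk.}
Let $\xi$ lie on a closed orbit $\beta\ne\alpha$ of length $\ell$. For a visible point $p=(u,w)$ of $\Lambda(\xi)$ put
\[
T_p=\{t\in\R:\ \delta\le e^{-t}|u|+e^t|w|\le C\}.
\]
For $t\in T_p$ one of the two summands lies in $[\delta/2,C]$, so $T_p$ has measure at most $2\log(2C/\delta)$.
Points of least norm are visible, so by (\ref{middle}) the sets $T_p$ contain every $t$ with $\Phi^t\xi\in T_1D$.
Replacing $p$ by $a_\ell p$ does not change the image of $T_p$ in $\R/\ell\Z$.
Therefore in one period $\beta$ spends a time at most $2\log(2C/\delta)\,v(\beta)$ in $D$.

\step{The function.}
Choose a smooth $1$-form $\omega$ supported in $D$ with $\int_\alpha\omega=1$. Let $\varphi(b)$ be the integral of $\omega$
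over the closed geodesic, possibly multiple, which represents $b$, and let $\varphi(1)=0$.
Then a) is clear, and c) follows from the previous step because $\omega$ is bounded.

Property b) is due to Barge and Ghys \cite{Ba-Gh}; we recall the argument. For $o\in\HH$ let $\psi_o(b)$ be the integral of
the lift of $\omega$ along the geodesic segment from $o$ to $bo$. Put $e=\pi\sup|d\omega|$.
Geodesic triangles have area less than $\pi$. Stokes' theorem for the triangle $o,bo,bco$ and for the quadrilateral
$o,bo,bo',o'$ gives
\[
|\psi_o(bc)-\psi_o(b)-\psi_o(c)|\le e,\qquad |\psi_o(b)-\psi_{o'}(b)|\le 2e .
\]
Since $\varphi(b)=\psi_{o'}(b)$ for $o'$ on the axis of $b$, we can take $E=7e$.
\end{proof}

\section{Free homotopy classes after surgery}

Suppose from now on that $\alpha$ does not fill $S$, so that some closed geodesic is disjoint from it.
Let $S_1$ be the subsurface filled by $\alpha$ and let $S_2$ be the closure of its complement.
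Closed geodesics intersect minimally, so those which do not cross $\alpha$ are exactly those homotopic into $S_2$.
Equivalently, their orbits are homotopic in $M$ into $T_1S_2$. Here is the detailed form of the Main theorem.

\begin{theorem}\label{main}
Let $\alpha$ be a closed geodesic which is not simple and does not fill $S$, and let $E,K$ be as in Proposition \ref{quasi}.
Suppose that $|n|>E+4K$ and that $\Phi_n$ is $\R$-covered, as it is when $n>0$. Let $\beta$ be a closed orbit of $\Phi_n$.
\begin{itemize}
\item[i)] If $\beta$ does not cross $\alpha$, its free homotopy class in $M_n$ is $\{\beta,\bar\beta\}$.
\item[ii)] If $\beta$ crosses $\alpha$, its free homotopy class in $M_n$ is infinite.
\end{itemize}
There are infinitely many orbits of type ii). If $S_2$ is not a union of annuli, there are also infinitely many of type i).
\end{theorem}

We begin with two lemmas. They assume only that $\alpha$ does not fill $S$ and that $\Phi_n$ is $\R$-covered.
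Let $\oo$ be the orbit space of $\Phi_n$, in the model of Theorem \ref{strip}, and call the lifts of $\alpha$ in $\oo$
{\em marked points}. For a closed orbit $\beta$ with lift $z=(x,y)$ and stabilizer $\langle g\rangle$, define
\[
m(\beta)=\text{the number of marked points in $L(z)$ modulo $g$}.
\]
This does not depend on the choice of $z$.

\begin{lemma}\label{relation}
The number $m=m(\beta)$ is finite. There are a sign $\epsilon=\pm1$ and a relation
\[
b_0\,b_1\,c_1\cdots c_m=1\qquad\text{in }\pi_1(S)
\]
in which $b_0$ represents $\beta$, $b_1$ represents $\beta_1$, and every $c_j$ represents $\alpha^{\epsilon n}$.
In particular, if $m(\beta)=0$ then $\beta_1=\bar\beta$.
\end{lemma}

\begin{proof}
Add to $L(z)$ its two horizontal sides, which are halves of the stable leaves of $z$ and $\eta z$ and contain no marked points.
Since $g$ has no fixed point in $(x,y)$, the quotient
\[
A=\big((x,y)\times[y,x+1]\big)/\langle g\rangle
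\]
is a compact annulus. The marked points form a closed discrete subset of it, so $m$ is finite.
The $\R$-bundle $\widetilde M_n\to\oo$ induces an $\R$-bundle over $A$, and a section of it gives a map $A\to M_n$.

The boundary circles of $A$ go to generators of stable half leaves of $\beta$ and $\beta_1$.
By Lemma \ref{string} we can orient $A$ so that both are oriented like these orbits.
By section \ref{fried} they are then homotopic to $\beta$ and $\beta_1$ in $M$ as well.

Small disks about the $m$ marked points go to disks transverse to the flow, each meeting $\alpha$ once.
All these intersections have the same sign, because $\pi_1(M_n)$ preserves the orientation of $\oo$.
The boundaries of the disks are therefore homotopic in $X$ to one and the same oriented meridian $\pm(\mu+n\lambda)$.
In $M$ this curve is homotopic to $\alpha^{\pm n}$.

Remove the $m$ disks. What remains is a sphere with $m+2$ holes mapped into $X\subset M$.
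Its projection to $S$ gives the relation.
\end{proof}

\begin{lemma}\label{survive}
If $\beta\ne\alpha$, then $v(\beta)\le m(\beta_{-1})+m(\beta)$.
If moreover $\beta$ does not cross $\alpha$, then $m(\beta_{-1})=m(\beta)=0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a point of $\beta$, let $\ell$ be the length of $\beta$, and put
\[
W=\{p\in Q: R_p\cap\Lambda(\xi)=\emptyset\}.
\]
This set contains both axes, is invariant under $a_\ell$, and contains $R_p$ whenever it contains $p$.
In particular it is contractible. The map $s_\xi$ sends $W$ into $X$, which we now regard as a subset of $M_n$.
Lifting to $\widetilde M_n$ and projecting gives a map $F:W\to\oo$ whose image contains no marked point.
The point $z=(x,y)=F(0)$ is a lift of $\beta$.

\step{The form of $F$.}
Horizontal segments go into stable leaves and vertical segments into unstable leaves, so
\[
F(u,w)=(f(u),h(w))
\]
for continuous functions $f,h:\R\to\R$. They are strictly monotone, because $s_\xi$ maps each axis into a leaf of one
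foliation and transversely to the other.

The maps $p\mapsto s_{\Phi^t\xi}(a_tp)$, $0\le t\le\ell$, form a homotopy along orbits in $X$ from $s_\xi|_W$ to
$s_\xi\circ a_\ell|_W$, during which the origin runs once around $\beta$. Hence
\begin{equation}\label{equiv}
F\circ a_\ell=g\circ F
\end{equation}
for a generator $g$ of the stabilizer of $z$. So $f(\R)$ is a $g$-invariant open subinterval of $(y-1,y)$ containing $x$.
As $x$ is the only fixed point of $g$ there, $f(\R)=(y-1,y)$. In the same way $h(\R)=(x,x+1)$.

\step{The quadrants go to the lozenges.}
We claim that $f$ and $h$ are both increasing or both decreasing.
The direction of increasing $u$ is the transverse orientation of the unstable foliation given by the orientation
of $\partial\HH$. The direction of increasing $x$ is another transverse orientation of this foliation.
On the connected manifold $X$ the two agree everywhere or nowhere. Thus whether $f$ is increasing does not depend on $\beta$,
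and the same holds for $h$. It is therefore enough to prove the claim for a geodesic $\beta$ disjoint from $\alpha$.
In that case $W=Q$. If the claim failed, $F$ would map one of $Q_\pm$ onto $(x,y)\times(x,y)$, which is not contained in $\oo$.
This proves the claim.

Consequently, for every $\beta\neq\alpha$, the map $f\times h$ is a homeomorphism from $Q_+\cup Q_-$ onto
$L(\eta^{-1}z)\cup L(z)$. By (\ref{equiv}) it conjugates $a_\ell$ to $g$.
If $\beta$ does not cross $\alpha$ then $W=Q$, so both lozenges lie in the image of $F$ and contain no marked point.

\step{Visible points go to marked points.}
Let $p$ be visible. Then $tp\in W$ for $0\le t<1$. The smooth arc $t\mapsto s_\xi(tp)$, $0\le t\le1$, ends on the orbit $\alpha$
and is not tangent to it. So the closed arc lifts to the blow up, and then projects to an arc in $M_n$ ending on $\alpha$.
Hence $(f\times h)(p)=\lim_{t\to1}F(tp)$ is a marked point. This gives the inequality.
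\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\beta$ does not cross $\alpha$. Then $\beta\neq\alpha$, and the two lemmas give
$\beta_{-1}=\bar\beta=\beta_1$. So the sequence $\beta_i$ has period two, and i) follows from Lemma \ref{string}.

Suppose that $\beta$ crosses $\alpha$ and that its class is finite. Let $\gamma$ be an orbit in the class for which
$m=m(\gamma)$ is largest. We have $m\ge1$. Otherwise the class would contain both $\beta$ and $\bar\beta$, by Lemma \ref{relation}.
One of these is different from $\alpha$ and has a visible point, contrary to Lemma \ref{survive}.

By Proposition \ref{quasi} c) and Lemma \ref{survive}, $|\varphi|\le2Km$ on every orbit of the class other than $\alpha$.
The same bound holds for $\alpha$, since $\varphi(\alpha)=1$. Write the relation of Lemma \ref{relation} for $\gamma$ as
$b_0^{-1}=b_1c_1\cdots c_m$, and apply Proposition \ref{quasi} a) and b). We obtain
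\[
m\,|n|\ \le\ |\varphi(\gamma)|+|\varphi(\gamma_1)|+mE\ \le\ m\,(4K+E),
\]
which contradicts the choice of $n$. This proves ii).

The class of $\alpha$ is infinite by ii), and by i) it contains only orbits of type ii).
A component of $S_2$ which is not an annulus has a free nonabelian fundamental group, which injects into $\pi_1(S)$.
Infinitely many primitive closed geodesics are homotopic into it, and they are of type i).
\end{proof}

\begin{proof}[Proof of the Main theorem]
In a surface $S$ of any genus at least two, let $\alpha$ be a figure eight geodesic in an embedded pair of pants with
geodesic boundary. Then $\chi(S_2)=\chi(S)+1<0$, so $S_2$ is not a union of annuli.
By Theorems \ref{positive} and \ref{main}, $\Phi_n$ has the required property for every large $n$.
By (\ref{betti}), letting the genus grow gives infinitely many different manifolds.
\end{proof}

\section{Extensions}

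The Main theorem is now proved, and nothing above depends on this section.
Let $M_2=T_1S_2$ and let $M_3$ be the closure of its complement in the surgered manifold $M_n$.
In \cite{Fe2} the coefficient $n$ is taken large enough for $M_3$ to be hyperbolic. This excludes simple geodesics,
for which $M_3$ is $T^2\times I$. We neither use nor prove that $M_3$ is hyperbolic, and we have not compared that threshold
with $E+4K$. For completeness we show that the finitely many coefficients which might lie between the two are also covered,
as are simple geodesics. Here we follow \cite{Fe2} in using the torus theorem \cite{Ja-Sh}:
in a closed, orientable, irreducible $3$-manifold with nontrivial torus decomposition, every subgroup $\Z^2$ of the
fundamental group is conjugate into the group of a piece.

\begin{proposition}
Suppose that $\alpha$ does not fill $S$ and that $\Phi_n$ is $\R$-covered. Conclusions i) and ii) of Theorem \ref{main} hold
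if the interior of $M_3$ is hyperbolic of finite volume. They also hold if $\alpha$ is simple and $n\ne0$.
\end{proposition}

\begin{proof}
The proof of i) is unchanged; if $\alpha$ is simple and $\beta=\alpha$, apply it to $\bar\alpha$.

Every subgroup $\Z^2$ of $\pi_1(M_n)$ is conjugate into the group of a component $\Sigma\times S^1$ of $M_2$.
In the first case this is because such subgroups of $\pi_1(M_3)$ are peripheral. In the second case the surgery reglues
the vertical torus over $\alpha$ by $n$ Dehn twists along $\alpha$. The fibers on its two sides no longer match, so the
pieces are the components of $M_2$.

Let $\beta$ have a finite class, with lift $z$ and stabilizer $\langle g\rangle$. Then $qz=\eta^kz$ for some
$q\in\pi_1(M_n)$ and $k>0$. The element $q$ normalizes $\langle g\rangle$, and no nontrivial power of it fixes $z$.
Hence $\langle q^2,g\rangle\cong\Z^2$, and we may assume that $g\in\pi_1(\Sigma)\times\Z$.
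The projection of $g$ to $\pi_1(\Sigma)$ is a power of an element representing a primitive closed geodesic $\gamma$ which
does not cross $\alpha$. Orient it so that $\gamma\ne\alpha$. The orbit $\gamma$ is homotopic in $X$ into $\Sigma\times S^1$,
so it is represented by an element $g'$ which commutes with $g$.
The fixed points of $g'$ in $\R$ form a discrete sequence, unbounded in both directions. Since $g$ preserves this sequence,
is increasing and has a fixed point, it fixes every term. So $g$ fixes a lift of $\gamma$, and $\gamma$ is in the class of $\beta$.
By i), $\beta$ is $\gamma$ or $\bar\gamma$, and does not cross $\alpha$. This proves ii).
\end{proof}

{\footnotesize
\begin{thebibliography}{Ba-Gh}

\bibitem[Ba1]{Ba1} T. Barbot, {\em Caract\'erisation des flots d'Anosov en dimension 3 par leurs feuilletages faibles},
Ergodic Theory Dynam. Systems {\bf 15} (1995), 247--270.

\bibitem[Ba2]{Ba2} T. Barbot, {\em Mise en position optimale de tores par rapport \`a un flot d'Anosov},
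Comment. Math. Helv. {\bf 70} (1995), 113--160.

\bibitem[Ba-Gh]{Ba-Gh} J. Barge and \'E. Ghys, {\em Surfaces et cohomologie born\'ee},
Invent. Math. {\bf 92} (1988), 509--526.

\bibitem[Ba-Fe]{Ba-Fe} T. Barthelm\'e and S. Fenley, {\em Counting periodic orbits of Anosov flows in free homotopy classes},
Comment. Math. Helv. {\bf 92} (2017), 641--714.

\bibitem[Bo-Ia]{Bo-Ia} C. Bonatti and I. Iakovoglou, {\em Anosov flows on $3$-manifolds: the surgeries and the foliations},
Ergodic Theory Dynam. Systems {\bf 43} (2023); arXiv:2007.11518.

\bibitem[Ca]{Ca} D. Calegari, {\em Length and stable length}, Geom. Funct. Anal. {\bf 18} (2008), 50--76.

\bibitem[Fe1]{Fe1} S. Fenley, {\em Anosov flows in $3$-manifolds}, Ann. of Math. {\bf 139} (1994), 79--115.

\bibitem[Fe2]{Fe2} S. Fenley, {\em Diversified homotopic behavior of closed orbits of some $\R$-covered Anosov flows},
Ergodic Theory Dynam. Systems {\bf 36} (2016); arXiv:1403.0310.

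\bibitem[FPS]{FPS} S. Fenley, T. Pinsky and M. Shannon, {\em Hyperbolicity of complements of orbits in Anosov flows},
arXiv:2607.28139.

\bibitem[Fr]{Fr} D. Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology {\bf 22} (1983), 299--303.

\bibitem[Gu]{Gu} F. Gu\'eritaud, {\em Veering triangulations and Cannon--Thurston maps}, J. Topol. {\bf 9} (2016), 957--983.

\bibitem[Ja-Sh]{Ja-Sh} W. Jaco and P. Shalen, {\em Seifert fibered spaces in $3$-manifolds},
Mem. Amer. Math. Soc. {\bf 21} (1979), no. 220.

\bibitem[Sh]{Sh} M. Shannon, {\em Dehn surgeries and smooth structures on $3$-dimensional transitive Anosov flows},
Ph.D. thesis, Universit\'e de Bourgogne, 2020.

\end{thebibliography}
}

\end{document}
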